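\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\mathsf{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ev}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{One-Boson Scattering in the Massless Spin-Boson Model -- Arbitrary Coupling and the Low-Energy Limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

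\begin{abstract}
Scattering amplitudes in quantum field theory are normally built on a ground state. In the massless Spin-Boson model with a form factor of order $|k|^{-1/2+\mu}$, such a state need not exist. Ballesteros, Deckert and H\"anle expressed the one-boson scattering matrix through the resolvent for small coupling and $0<\mu<1/2$. We prove this relation for every coupling constant and every $\mu>-1/2$, that is, whenever the Hamiltonian is bounded below. The ground state is replaced by an arbitrary energy-minimizing sequence, and the result does not depend on its choice. We then analyze the formula at low energies for all values of the parameters. The scattering matrix tends to $1$ in the mean, except at the critical coupling of the models with $\mu<0$. There it tends to the universal phase $e^{i\pi(1+2\mu)}$ if $\mu\le-1/4$, whereas for $\mu>-1/4$ the scattering remains inelastic down to zero energy.
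\end{abstract}

\section{Introduction}

The massless Spin-Boson model couples a two-level atom to a quantized scalar field through a form factor which behaves like $|k|^{-1/2+\mu}$ at small momenta. Ballesteros, Deckert and H\"anle \cite{bdh} proved that its one-boson scattering matrix is given by a matrix element of the resolvent. Their theorem rests on a multiscale construction of the dilated ground state, and it requires a small coupling constant $g$ and $0<\mu<1/2$. We extend the formula to all $g>0$ and all $\mu>-1/2$. For $\mu\le0$ and large $g$ there is no ground state \cite{spohn,bhkp}, so part of the task is to show that there is still a well-defined scattering matrix. We then use the formula to determine how soft bosons are scattered. The answer is non-trivial exactly at the critical coupling of the models with $\mu<0$, and it changes from elastic to inelastic at $\mu=-1/4$.

Perturbative formulas for scattering amplitudes were obtained in \cite{bfp,bdh-scat,bdfh}. After \cite{bdh}, Hasler \cite{hasler} expressed the one-photon scattering matrix of non-relativistic QED by boundary values of the resolvent, assuming a ground state and regularity of these boundary values. Asymptotic fields of infrared divergent models are studied in \cite{dg}. In the physics literature, Barberena and Cooper \cite{bc} recently obtained the critical phase $e^{i\pi(1+2\mu)}$ from a variational ansatz and from conformal field theory. They expect it to be accurate for $\mu<-1/4$ and to be modified by particle production for $\mu>-1/4$. Theorem \ref{thm:low} proves both predictions and decides the borderline case.

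Instead of complex dilations we use the unitarity bound and the representation of the model as a long-range Ising model \cite{sd,spohn,hhs}. The statements about this Ising model are only tools, and we prove them in the form we need. Several have known lattice counterparts: the uniqueness of even correlations \cite{raoufi}, the sharpness of the transition \cite{abf}, and the vanishing of the four-point function \cite{aiz,adc,panis}. The idea of following the model as the range of the interaction grows is taken from Hutchcroft's work on percolation \cite{hut}, and Lemma \ref{lem:mf} is in the spirit of \cite{lp}. The proof of inelasticity is modelled on the Jost--Schroer theorem and on the principle that scattering implies production \cite{aks}. The results which we quote are listed in Appendix \ref{app:known}.

\subsection{The Spin-Boson model}

Let $\mathcal F$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$, and let $H_f$ be the second quantization of $\omega(k)=|k|$. Inner products are antilinear in the first argument. On $\C^2\otimes\mathcal F$ we consider
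\begin{equation}
H:=\begin{pmatrix}e_1&0\\0&0\end{pmatrix}+H_f+g\,\sigma\big(a(f)+a^*(f)\big),\qquad
\sigma:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
f(k):=e^{-k^2/\Lambda^2}|k|^{-\frac12+\mu}.
\end{equation}
The numbers $e_1,\Lambda,g>0$ are arbitrary. We assume $\mu>-1/2$, which is equivalent to $f/\sqrt\omega\in L^2$. Then $H$ is self-adjoint on $\mathcal D(H_f)$ and $\lambda_0:=\inf\operatorname{spec}H$ is finite. For $\mu\le-1/2$, coherent states make the energy arbitrarily negative. We write
\begin{equation}
s:=1+2\mu>0,\qquad J(\omega):=4\pi g^2\omega^2f(\omega)^2=4\pi g^2\omega^se^{-2\omega^2/\Lambda^2}.
\end{equation}

\begin{definition}
A \emph{minimizing sequence} is a sequence of unit vectors $\Psi_n\in\mathcal D(H_f^{1/2})$ such that $(H-\lambda_0)^{1/2}\Psi_n\to0$.
\end{definition}

Such sequences always exist. If $H$ has a ground state, it gives a constant minimizing sequence.

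\subsection{Ising representation}

Let $(X_t)_{t\in\R}$ be the stationary Markov process on $\{\pm1\}$ which flips at rate $e_1/2$. Let $V\ge0$ be even, bounded, integrable and piecewise continuous, and let $b\ge0$. We set
\begin{equation}
Z_{V,b,L}:=\mathbb E\exp\Big(\frac12\int_{-L}^L\int_{-L}^LV(t-u)X_tX_u\,\dd t\,\dd u+b\int_{-L}^LX_t\,\dd t\Big).
\end{equation}
We denote the corresponding Gibbs expectation by $\ev{\cdot}_{V,b,L}$ and covariances by $\ev{\cdot\,;\cdot}_{V,b,L}$. As $L\to\infty$, the correlations increase to translation invariant limits $\ev\cdot_{V,b}$. Put
\[
M_V(b):=\ev{X_0}_{V,b},\qquad G_{V,b}(t):=\ev{X_0X_t}_{V,b},\qquad P_V(b):=\lim_{L\to\infty}\frac{\log Z_{V,b,L}}{2L}=P_V(0)+\int_0^bM_V.
\]
The interaction which belongs to $H$, its truncations, and their missing mass are
\begin{equation}
W(t):=\int_0^\infty J(\omega)e^{-\omega|t|}\,\dd\omega,\qquad W_r:=W1_{[-r,r]},\qquad w_r:=\int_{|t|>r}W(t)\,\dd t.
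\end{equation}
For large $|t|$ we have $W(t)\sim c_W|t|^{-1-s}$ with $c_W=4\pi g^2\Gamma(1+s)$. If $V=W$ we write $M,P,G_b$, and we put $G:=G_0$ and $m:=M(0+)$. If $V=W_r$ we write $M_r,P_r$ and $G^r:=G_{W_r,0}$.

By the Feynman--Kac--Nelson formula, $P(b)=-\inf\operatorname{spec}(H-b\sigma)$. The unit vectors $\Psi_L$ proportional to $e^{-L(H-b\sigma)}\binom01\otimes\Omega$ are minimizing for $H-b\sigma$, and
\begin{equation}\label{eq:nub}
G_b(t)=\lim_{L\to\infty}\ev{\sigma\Psi_L,e^{-|t|(H-b\sigma+P(b))}\sigma\Psi_L}=\int_{[0,\infty)}e^{-|t|E}\,\nu_b(\dd E),
\end{equation}
where the probability measure $\nu_b$ is the weak limit of the spectral measures of $\sigma\Psi_L$. For $\mu<0$ we define the \emph{critical coupling}
\begin{equation}
g_c:=\sup\Big\{g>0:\int_\R G(t)\,\dd t<\infty\Big\}.
\end{equation}
Lemma \ref{lem:crit} shows that $0<g_c<\infty$, and that $m>0$ if and only if $g>g_c$.

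\subsection{Scattering theory}

Let $\mathfrak h_0:=C_c^\infty(\R^3\setminus\{0\})$. For $h\in\mathfrak h_0$ we put
\[
h_t:=e^{-it\omega}h,\qquad \xi_h(t):=g\ev{f,h_t},\qquad a_t(h):=e^{itH}a(h_t)e^{-itH},\qquad\sigma(t):=e^{itH}\sigma e^{-itH}.
\]
Differentiation in $t$ gives, on $\mathcal D(H_f^{1/2})$,
\begin{equation}\label{eq:cook}
a_t(h)=a(h)-i\int_0^t\overline{\xi_h(u)}\,\sigma(u)\,\dd u.
\end{equation}
Since $\xi_h$ is a Schwartz function, the limits $a_\pm(h)$ as $t\to\pm\infty$ exist for all $g$ and $\mu$, and so do the limits $a_\pm^*(h)$ of the adjoints. We say that $l$ is \emph{radial with profile} $v$ if $l(k)=v(|k|)/(\sqrt{4\pi}|k|)$. In that case $\|l\|^2=\int|v|^2$ and $\xi_l(t)=\int\sqrt J\,v\,e^{-it\omega}\,\dd\omega$.

\section{Main results}

\begin{theorem}[Scattering Formula]\label{thm:formula}
Let $g>0$ and $\mu>-1/2$. For every minimizing sequence, all $h,l\in\mathfrak h_0$ and $\Im z>0$, the limits
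\begin{align}
S(h,l)&:=\lim_{n\to\infty}\ev{a_+^*(h)\Psi_n,a_-^*(l)\Psi_n},\label{eq:S}\\
\chi(z)&:=\lim_{n\to\infty}\big\langle\sigma\Psi_n,\big[(H-\lambda_0-z)^{-1}+(H-\lambda_0+z)^{-1}\big]\sigma\Psi_n\big\rangle\label{eq:chi}
\end{align}
exist and do not depend on the sequence. The boundary value $\chi(\omega+i0)$ exists for almost every $\omega>0$ and is locally bounded on $(0,\infty)$, and
\begin{equation}\label{eq:formula}
\begin{split}
S(h,l)-\ev{h,l}&=\int\dd^3k\,\dd^3k'\;\overline{h(k)}\,l(k')\,\delta(|k|-|k'|)\,T(k,k'),\\
T(k,k')&=2\pi ig^2f(k)f(k')\,\chi(|k|+i0).
\end{split}
\end{equation}
Moreover, $S(\omega):=1+2\pi iJ(\omega)\chi(\omega+i0)$ satisfies $|S(\omega)|\le1$ almost everywhere.
\end{theorem}

Formula \eqref{eq:formula} says that the one-boson scattering matrix multiplies radial functions by $S(\omega)$ and is the identity on their orthogonal complement. Thus $1-|S(\omega)|^2$ is the probability that a radial boson of energy $\omega$ is not scattered elastically.

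\begin{theorem}[Low-Energy Limit]\label{thm:low}
Let $g>0$ and $\mu>-1/2$.
\begin{enumerate}[(i)]
\item If $\mu\ge0$, or if $\mu<0$ and $g\ne g_c$, then
\[\lim_{\lambda\to0}\frac1\lambda\int_0^\lambda|S(\omega)-1|^2\,\dd\omega=0.\]
\item If $-1/2<\mu\le-1/4$ and $g=g_c$, then
\[\lim_{\lambda\to0}\frac1\lambda\int_0^\lambda\big|S(\omega)-e^{i\pi(1+2\mu)}\big|^2\,\dd\omega=0.\]
\item If $-1/4<\mu<0$ and $g=g_c$, then
\[\liminf_{\lambda\to0}\frac1\lambda\int_0^\lambda\big(1-|S(\omega)|^2\big)\,\dd\omega>0.\]
\end{enumerate}
\end{theorem}

\begin{remark}
For small $g$ and $0<\mu<1/2$ we may take the ground state for $\Psi_n$. The dilated resolvents in \cite[Theorem 2.1]{bdh} continue $\chi$ analytically across the positive axis, so \eqref{eq:formula} reduces to that theorem, apart from the overall sign. The sign differs because, at the beginning of the proof in \cite{bdh}, a factor $ig$ is taken out of the antilinear argument without conjugation. Our sign is forced by $|S|\le1$ and agrees with \cite{hasler}.
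\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:formula} needs no analyticity. It applies to every radial $f$ which is smooth and positive away from $0$ and satisfies $f,f/\sqrt\omega\in L^2$. In Theorem \ref{thm:low} we do not prove pointwise convergence, and we leave open whether $S(\omega)$ has a limit in case (iii).
\end{remark}

Below, $C$ and $c$ are positive constants which may depend on $e_1,\Lambda,\mu$ and, locally uniformly, on $g>0$. They never depend on $b$, $r$ or the energy scale.

\section{Proof of the main results}

Section \ref{sec:prelim} derives the formula along subsequences. Section \ref{sec:general} provides the continuity which makes the limit unique, and it reduces cases (i) and (ii) of Theorem \ref{thm:low} to imaginary energies. Section \ref{sec:key} contains the estimates at and above the critical coupling. The theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

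\subsection{Preliminary scattering formula}\label{sec:prelim}

Let $(\Psi_n)$ be a minimizing sequence. The spectral measures of $H-\lambda_0$ in the vectors $\sigma\Psi_n$ have bounded first moments. Hence they converge weakly along a subsequence.

\begin{lemma}[Preliminary Scattering Formula]\label{lem:prelim}
Suppose that these measures converge to $\nu$. Then all assertions of Theorem \ref{thm:formula}, except for the independence of the sequence, hold with $\chi(z)=\int\frac{2E}{E^2-z^2}\,\nu(\dd E)$. For $l\in\mathfrak h_0$,
\begin{equation}\label{eq:response}
\lim_n\ev{\sigma\Psi_n,a_-^*(l)\Psi_n}=-2\int_0^\infty\xi_l(-t)\int\sin(Et)\,\nu(\dd E)\,\dd t=-g\int f(k)l(k)\chi(|k|+i0)\,\dd^3k.
\end{equation}
On $(0,\infty)$ the measure $\nu$ is absolutely continuous, with density
\begin{equation}\label{eq:optical}
\nu'=J|\chi|^2+\frac{1-|S|^2}{4\pi^2J}\le\frac1{\pi^2J}.
\end{equation}
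Furthermore, for $\kappa>0$,
\begin{equation}\label{eq:IR}
\chi(i\kappa)\le\frac1{D(\kappa)},\qquad D(\kappa):=\int_0^\infty\frac{2\kappa^2J(\omega)}{\omega(\omega^2+\kappa^2)}\,\dd\omega=\int_\R W(t)(1-\cos\kappa t)\,\dd t.
\end{equation}
The same statements hold for $H-b\sigma$ in place of $H$.
\end{lemma}

\begin{proof}
We have $a_\pm(h)\Psi_n\to0$ (Appendix \ref{app:scat}) and $(e^{-it(H-\lambda_0)}-1)\Psi_n\to0$. The latter gives
\[\ev{\Psi_n,\sigma(t)\sigma(u)\Psi_n}\to\int e^{-iE(t-u)}\nu(\dd E).\]
By \eqref{eq:cook}, $a_-^*(l)=a_t^*(l)-i\int_{-\infty}^t\xi_l(u)\sigma(u)\,\dd u$, and $a_t^*(l)$ commutes with $\sigma(t)$. Therefore
\begin{equation}\label{eq:resp-t}
\lim_n\ev{\Psi_n,\sigma(t)a_-^*(l)\Psi_n}=\lim_n\ev{\Psi_n,[\sigma(t),a_-^*(l)]\Psi_n}=-2\int_0^\infty\xi_l(t-u)\int\sin(Eu)\,\nu(\dd E)\,\dd u.
\end{equation}
Since $\chi(z)=2\int_0^\infty e^{izu}\int\sin(Eu)\,\nu(\dd E)\,\dd u$, the boundary value $\chi(\omega+i0)$ exists as a distribution, and \eqref{eq:resp-t} equals $-g\int f\,l_t\,\chi(|k|+i0)\,\dd^3k$. For $t=0$ this is \eqref{eq:response}. Next, $a_+(h)=a_-(h)-i\int_\R\overline{\xi_h(t)}\sigma(t)\,\dd t$, so the commutation relations give
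\[S(h,l)=\ev{h,l}+ig\int_\R\overline{\xi_h(t)}\int f\,l_t\,\chi(|k|+i0)\,\dd^3k\,\dd t.\]
Fourier inversion turns this into \eqref{eq:formula}, so far in the sense of distributions.

From $\|a_\pm^*(h)\Psi_n\|\to\|h\|$ we get $|S(h,h)|\le\|h\|^2$. For radial $h$ with real profile $v$, this says $|\int Sv^2|\le\int v^2$. Taking for $v^2$ the translates of a mollifier shows that the distribution $S$ is a function with $|S|\le1$. Thus $\chi$ is locally bounded up to the positive axis, and by Fatou's theorem its boundary value is attained almost everywhere. Stieltjes inversion gives $\nu'=\pi^{-1}\Im\chi=(1-\Re S)/(2\pi^2J)$, with no singular part on $(0,\infty)$. Together with $J|\chi|^2=|S-1|^2/(4\pi^2J)$ this is \eqref{eq:optical}.

For \eqref{eq:IR} we may assume $\chi\not\equiv0$. Since $\chi(i\kappa)$ is a Stieltjes transform in the variable $\kappa^2$, the Herglotz representation of its reciprocal is
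\[\frac1{\chi(i\kappa)}=A+B\kappa^2+\int_{(0,\infty)}\frac{2\kappa^2}{\omega(\omega^2+\kappa^2)}\,\varrho(\dd\omega),\qquad A,B\ge0,\quad\varrho\ge0.\]
The absolutely continuous part of $\varrho$ has the density $\pi^{-1}\Im(-1/\chi)=\nu'/|\chi|^2\ge J$. This proves \eqref{eq:IR}.

The term $-b\sigma$ commutes with the field operators, so it changes nothing in this proof.
\end{proof}

From now on $\chi$ denotes the function which belongs to the measure $\nu_0$ in \eqref{eq:nub}. If $s<1$, then \eqref{eq:nub} and \eqref{eq:optical} give, for all $b\ge0$,
\begin{equation}\label{eq:decay}
0\le G_b(t)-G_b(\infty)\le C_0(1+g^{-2})(1+|t|)^{s-1},
\end{equation}
where $C_0$ depends only on $s$ and $\Lambda$. Also, as $\kappa\to0$,
\begin{equation}\label{eq:d}
D(\kappa)\sim d\kappa^s,\qquad d:=2c_W\int_0^\infty\frac{1-\cos t}{t^{1+s}}\,\dd t=\frac{4\pi^2g^2}{\sin(\pi s/2)}.
\end{equation}

\subsection{General ingredients}\label{sec:general}

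We use two comparison inequalities. Jensen's inequality in finite volume, divided by $2L$, gives
\begin{equation}\label{eq:jensen}
P_{V'}(b')\ge P_V(b)+(b'-b)M_V(b)+\frac12\int(V'-V)\,G_{V,b}.
\end{equation}
The function $X_t+X_u-X_tX_u$ is increasing in $X$. Hence, for $V'\ge V$ and increasing local functions $F$, the FKG inequality gives
\begin{equation}\label{eq:fkg}
\ev F_{V',b}\le\ev F_{V,\,b+\int(V'-V)}.
\end{equation}

\begin{lemma}\label{lem:cont}
Let $s>0$ and $F_r(x):=M_r(w_rx)$.
\begin{enumerate}[(a)]
\item As $r\to\infty$, $F_r\to m$ locally uniformly on $\{\Re x>0\}$.
\item We have $G(\infty)=m^2$. For $b>0$ we have $G_b(\infty)=M(b)^2$ and
\begin{equation}\label{eq:susc}
\int_\R\big(G_b(t)-M(b)^2\big)\,\dd t\le\frac{M(b)-m}b.
\end{equation}
\item For each $t$, $G(t)$ is a continuous function of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For real $x>1$, \eqref{eq:fkg} and Griffiths' inequality give
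\[m\le M((x-1)w_r)\le F_r(x)\le M(xw_r),\]
so $F_r(x)\to m$. By the Lee--Yang theorem, $F_r$ is analytic with $|F_r(x)|\le|x|/\Re x$. Now apply Vitali's theorem.

(b) Let $0<b'<b$. By the GHS inequality,
\[\int\ev{X_0;X_t}_{W,b,L}\,\dd t=\partial_b\ev{X_0}_{W,b,L}\le\frac{\ev{X_0}_{W,b,L}-\ev{X_0}_{W,b',L}}{b-b'}.\]
Letting $L\to\infty$ with Fatou's lemma, and then $b'\to0$, gives \eqref{eq:susc}. Hence $G_b(\infty)=M(b)^2$, and $G\le G_b$ yields $G(\infty)\le m^2$. For the converse we apply \eqref{eq:jensen} twice and use (a):
\begin{align*}
\frac12\int_{|t|>r}WG\ \ge\ P(0)-P_r(0)&\ge P_r(w_r)-P_r(0)-w_rF_r(1)+\frac{w_r}2F_r(1)^2\\
&=w_r\Big(\int_0^1F_r-F_r(1)+\frac12F_r(1)^2\Big)=w_r\Big(\frac{m^2}2+o(1)\Big).
\end{align*}
Dividing by $w_r$ gives $G(\infty)\ge m^2$.

(c) We first show $G_b(t)\to G(t)$ as $b\to0$. If $m=0$, this follows from $G\le G_b\le G+M(b)^2$, where the upper bound is the GHS inequality. Let $m>0$. Inequality \eqref{eq:leb} with $A=\{0,u\}$ and $B=\{0,t\}$ reads
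\[G_b(u)-G(u)\ge G_b(t)G(u-t)-G_b(u-t)G(t).\]
Letting $u\to\infty$ and then $b\to0$, we obtain from (b) that $0\ge m^2(G_{0+}(t)-G(t))$, as required.

The function $G(t)$ is left continuous in $g$, being a supremum of continuous increasing functions. For right continuity let $V'=(1+\eps)W$ and $b=\eps\int W$. We apply \eqref{eq:fkg} to $F=X_0X_t+X_0+X_t$ and use $M_{V'}(b)\ge m$. This gives
\[G_{V',0}(t)\le G_{V',b}(t)\le G_{2b}(t)+2\big(M(2b)-m\big),\]
and the right side tends to $G(t)$ as $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:real}
Suppose that $\kappa^s\chi(i\kappa)\to\alpha$ as $\kappa\to0$, where either $\alpha=0$, or $s<1$ and $\alpha=1/d$. Put $S_0=1$ in the first case and $S_0=e^{i\pi s}$ in the second. Then $\lambda^{-1}\int_0^\lambda|S-S_0|^2\to0$.
\end{lemma}

\begin{proof}
From $|E^2-z^2|\ge(E^2+|z|^2)\Im z/|z|$ we get
\begin{equation}\label{eq:normal}
|\chi(z)|\le\frac{|z|}{\Im z}\,\chi(i|z|).
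\end{equation}
By Vitali's theorem, $\lambda^s\chi(\lambda z)\to\alpha(-iz)^{-s}$ in the upper half plane. Near compact subsets of $(0,\infty)$ these functions are uniformly $O(1/\Im z)$, so their boundary values converge as distributions. Hence $S(\lambda\,\cdot)$ converges weakly in $L^2(0,1)$ to the constant $1+8\pi^2ig^2\alpha e^{i\pi s/2}$. This constant is $S_0$, by \eqref{eq:d}. Since $|S|\le1=|S_0|$, the convergence is strong.
\end{proof}

\subsection{Key estimates}\label{sec:key}

Throughout this section $0<s<1$, and we put $p:=(1-s)/s$.

\begin{lemma}\label{lem:crit}
We have $0<g_c<\infty$, and $m>0$ if and only if $g>g_c$. At $g=g_c$, for $r\ge1$ and $0<\kappa\le1$,
\begin{gather}
c(1+|t|)^{s-1}\le G(t)\le C(1+|t|)^{s-1},\label{eq:twosided}\\
G^r(t)\le C(1+|t|)^{s-1}e^{-c|t|/r},\qquad\chi(i\kappa)\ge c\kappa^{-s}.\label{eq:Gr}
\end{gather}
\end{lemma}

\begin{proof}
Let $\phi_\ell(g)$ be the mass of the measure $\pi_{W,\ell}$ in the Simon--Lieb inequality \eqref{eq:simon}. It is continuous in $g$, and $\phi_\ell(0)=2e^{-e_1\ell}$. Hence $g_c>0$, and $\phi_\ell(g)\ge1$ for all $\ell$ whenever $g\ge g_c$. As $g\to\infty$, each finite-volume measure concentrates on the two constant paths, so $G(t)\to1$. By \eqref{eq:decay} this forces $G(\infty)>0$ for large $g$, and so $g_c<\infty$. For $g<g_c$ we have $G(\infty)=0$. Thus \eqref{eq:decay} and Lemma \ref{lem:cont} show that $m=0$ at $g_c$ as well.

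Let $g\ge g_c$ be any coupling with $m=0$. The upper bound in \eqref{eq:twosided} holds by \eqref{eq:decay}. For $\ell\ge1$ and $\delta<1/2$, the monotonicity of $G$ gives
\[1\le\phi_\ell\le2G(\ell)+C\int_0^\ell G(u)(\ell-u)^{-s}\,\dd u\le C\delta^s+C\ell^{1-s}G(\delta\ell).\]
Choosing $\delta$ small proves the lower bound in \eqref{eq:twosided}.

Suppose that $m=0$ at some $g_1>g_c$. Then \eqref{eq:twosided} holds uniformly on $[g_c,g_1]$. In finite volume, the derivative of $\ev{X_0X_t}$ with respect to $\log g^2$ is $\frac12\iint W(u-v)\ev{X_0X_t;X_uX_v}$. By Griffiths' inequality this covariance is non-negative and at least $\ev{X_0X_u}\ev{X_vX_t}-\ev{X_0X_t}\ev{X_uX_v}$. We keep only the region $0<u<\delta v$, $v<t$, integrate over $\log g^2$, and let $L\to\infty$. Since $G(t-v)\ge G(t)$, we find
\[G(t)\big|_{g_1}\ge\frac12\int_{g_c}^{g_1}G(t)\int_0^t\int_0^{\delta v}W(v-u)\big(G(u)-G(v-u)\big)\,\dd u\,\dd v\;\dd\log g^2.\]
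For small fixed $\delta$, the last bracket is non-negative, and it is at least $cv^{s-1}$ for large $v$. The right side is therefore at least $ct^{s-1}\log t$ for large $t$. This contradicts \eqref{eq:twosided}.

Now let $g=g_c$. The measure $\pi_{W_r,Kr}$ is supported in $|v|\le(K+1)r$. Its mass is at most $CG((K-1)r)r^{1-s}$, which is below $1/2$ for a large fixed $K$. Iterating \eqref{eq:simon} gives $G^r(t)\le2^{-n}G(r)$ for $|t|\ge r+n(K+1)r$. Together with $G^r\le G$ this is the first bound in \eqref{eq:Gr}. Finally, splitting \eqref{eq:nub} at $E=\delta\kappa$ and using \eqref{eq:optical},
\[c\kappa^{1-s}\le G(1/\kappa)\le C(\delta\kappa)^{1-s}+C_\delta\,\kappa\chi(i\kappa).\]
For small $\delta$ this is the second bound.
\end{proof}

The next lemma says that the tail of the interaction acts as a mean field, up to a small error.

\begin{lemma}\label{lem:mf}
Let $r\ge1$, $w=w_r$, $b>0$ and $y=b/w+M(b)$. For $0<\eta<y$,
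\begin{equation}\label{eq:mf}
F_r(y-\eta)-\frac{Cw^p}\eta\le M(b)\le F_r(y+\eta)+\frac{Cw^p}\eta.
\end{equation}
The same holds for $b=0$, with $m$ in place of $M(b)$.
\end{lemma}

\begin{proof}
Write $M=M(b)$ and $k=wy=b+wM$. By \eqref{eq:jensen},
\[P(b)\ge P_r(k)-wMM_r(k)+\tfrac12wM_r(k)^2\ge P_r(k)-\tfrac12wM^2.\]
By \eqref{eq:decay}, $\int_{|t|>r}W(G_b-M^2)\le C/r\le Cw^{1+p}$. So \eqref{eq:jensen} in the other direction gives, for every $k'>0$,
\[P_r(k')\ge P(b)+(k'-b)M-\tfrac12wM^2-Cw^{1+p}\ge P_r(k)+(k'-k)M-Cw^{1+p}.\]
Take $k'=k\pm w\eta$ and use that $P_r'=M_r$ is increasing. The case $b=0$ is the limit $b\to0$.
\end{proof}

Every small $w>0$ equals $w_r$ for exactly one $r$. In the next two proofs we use $w$ as the parameter and write $F$ for $F_r$.

\begin{lemma}\label{lem:ordered}
If $g>g_c$, then $\chi(i\kappa)=o(\kappa^{-s})$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
Here $m>0$. Suppose that $M(b)-m=O(b^\alpha)$ for some $\alpha\in[0,1-s]$. This is true for $\alpha=0$, and we shall improve the exponent. Let $w$ be small, and put
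\[\theta:=\frac{p-\alpha}2,\qquad\eta:=w^\theta,\qquad\ell:=w^{\theta s/2}.\]
Since $p>1-s$, the number $\theta$ is bounded away from zero. The error term in \eqref{eq:mf} is $Cw^{\alpha+\theta}$.

By \eqref{eq:mf} with $b=0$ and by $F(x)\le M(wx)$, we have $|F-m|\le Cw^\alpha$ on $[m+\eta,m+\eta+\ell]$. By Lemma \ref{lem:cont}(a), each derivative of $F$ tends to zero uniformly near $m$. Fix $n$ with $n\theta s/2\ge\alpha$. The Taylor polynomial of degree $n$ of $F-m$ at $m+\eta$ is then $O(w^\alpha)$ on the above interval. All norms on the polynomials of degree $n$ are equivalent, so its derivative is $O(w^\alpha/\ell)$ on $[m+\eta-\ell,m+\eta+\ell]$. As $2\eta\le\ell$, Taylor's formula yields
\[F'(m-\eta)\le\min\{1/2,\;Cw^\alpha/\ell\}.\]
Now use \eqref{eq:mf} for $b=w\eta$ and for $b=0$. Since $F$ is concave,
\[M(b)-m\le F(M(b)+2\eta)-F(m-\eta)+Cw^{\alpha+\theta}\le F'(m-\eta)\big(M(b)-m+3\eta\big)+Cw^{\alpha+\theta}.\]
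Hence $M(b)-m\le Cw^{\alpha+\theta}/\ell=Cb^{\alpha'}$, where
\[\alpha'=\frac{\alpha+\theta-\theta s/2}{1+\theta}\ge\alpha+\frac{\theta s}{2(1+\theta)}.\]
After finitely many steps the exponent exceeds $1-s$. Thus $M(b)-m=o(b^{1-s})$.

Finally, $G-m^2\le G_\kappa-M(\kappa)^2+2(M(\kappa)-m)$. With \eqref{eq:nub} and \eqref{eq:susc} we conclude
\[\chi(i\kappa)\le C\int_0^{1/\kappa}\big(G(t)-m^2\big)\,\dd t\le C\,\frac{M(\kappa)-m}\kappa=o(\kappa^{-s}).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:sat}
Let $g=g_c$ and $1/2<s<1$. Then every unit vector $\psi\in\mathcal D(H_f^{1/2})$ satisfies
\begin{equation}\label{eq:sat}
|\ev{\psi,\sigma\psi}|\le C\,\ev{\psi,(H-\lambda_0)\psi}^{(1-s)/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $M$ is analytic and concave, and it increases from $0$ to $1$. Let $b(x)$ be its inverse. Then $u(x):=b(x)/x$ is continuous, non-decreasing and unbounded. Put $x(w):=\sup\{x:u(x)\le w\}$, with $\sup\emptyset=0$. Since $p<1$, we can fix $\tau\in(0,1)$ with $\tau^{2/p}<\tau^2/8$. We claim that there is $A$ such that, for small $w$,
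\begin{equation}\label{eq:step}
x(w)\ge Aw^{p/2}\quad\Longrightarrow\quad x(\tau^{2/p}w)\le\tau x(w).
\end{equation}

Assume the left side. Let $x_3=x(w)$, $x_2=\tau x_3$, $x_1=x_2/4$, and put $u_i=u(x_i)/w$ and $y_i=(1+u_i)x_i$. Then $0\le u_i\le1$ and $u_3=1$. We apply \eqref{eq:mf} with $b=b(x_i)$ and $\eta=w^{p/2}\le x_3/A$. For $\Theta(y):=y/F(y)$ this gives
\[\Theta(y_1-\eta)\ge1-\frac CA,\qquad\Theta(y_2+\eta)\le1+u_2+\frac CA,\qquad\Theta(y_3-\eta)\ge2-\frac CA.\]
For large $A$ the three arguments are positive and increasing, and
\[\frac{(y_2+\eta)^2-(y_1-\eta)^2}{(y_3-\eta)^2-(y_1-\eta)^2}\ge\frac{x_2^2-4x_1^2}{4x_3^2}=\frac{3\tau^2}{16}.\]
By the Lee--Yang theorem, $\Theta$ is a concave function of $y^2$. Hence $u_2\ge3\tau^2/16-C/A$, which exceeds $\tau^{2/p}$ for large $A$. Thus $u(x_2)>\tau^{2/p}w$, and \eqref{eq:step} follows.

Consider the ratio $x(w)/w^{p/2}$ when $w$ is multiplied by $\tau^{2/p}$. If the ratio is at least $A$, it does not increase. Otherwise its new value is at most $A/\tau$. Since $x$ is monotone and bounded, it follows that $x(w)\le Cw^{p/2}$ for all $w$. Taking $w=b/M(b)$ gives $M(b)\le Cb^{(1-s)/(1+s)}$. By integration and the spin-flip symmetry, $H\mp b\sigma\ge-P(b)\ge\lambda_0-Cb^{2/(1+s)}$ for all $b>0$. Optimizing over $b$ gives \eqref{eq:sat}.
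\end{proof}

Let $U^r(t_1,\dots,t_4)$ be the fourth cumulant of $X_{t_1},\dots,X_{t_4}$ in the state $\ev\cdot_{W_r,0}$. The following lemma is proved in Appendix \ref{app:four}.

\begin{lemma}\label{lem:four}
Let $g=g_c$ and $0<s\le1/2$. For every $\delta>0$,
\[\int_{[0,R]^4}\sup_{r\ge\delta R}|U^r|=o(R^{2+2s})\qquad\text{as }R\to\infty.\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:formula}}\label{sec:proof1}

\begin{proof}
By Lemma \ref{lem:prelim} it suffices to show that every measure $\nu$ which occurs there equals $\nu_0$. Let $q\in C_c^\infty((0,\infty))$ be real. Let $H_\eps$ be the Hamiltonian with form factor $(1+\eps q(|k|))f$, and let $\lambda_0(\eps)$ be the bottom of its spectrum. The corresponding interaction $V_\eps(t)=\int J(1+\eps q)^2e^{-\omega|t|}\,\dd\omega$ lies between $(1-C|\eps|)W$ and $(1+C|\eps|)W$. By Griffiths' inequality and Lemma \ref{lem:cont}(c), $G_{V_\eps,0}\to G$ pointwise. By \eqref{eq:jensen},
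\[\frac12\int(V_\eps-W)G\le\lambda_0-\lambda_0(\eps)\le\frac12\int(V_\eps-W)G_{V_\eps,0}.\]
Hence $\lambda_0(\eps)$ is differentiable at $0$, with
\begin{equation}\label{eq:deriv}
\lambda_0'(0)=-2\int_0^\infty J(\omega)q(\omega)\int\frac{\nu_0(\dd E)}{E+\omega}\,\dd\omega.
\end{equation}
On the other hand, $a_-(qf)\Psi_n\to0$ and \eqref{eq:cook} give
\[g\ev{\sigma\Psi_n,a(qf)\Psi_n}\to-i\int_{-\infty}^0\int Jq\int e^{it(\omega+E)}\,\nu(\dd E)\,\dd\omega\,\dd t=-\int Jq\int\frac{\nu(\dd E)}{E+\omega}\,\dd\omega.\]
We have $\lambda_0(\eps)\le\lim_n\ev{\Psi_n,H_\eps\Psi_n}$ for both signs of $\eps$, with equality at $\eps=0$. So \eqref{eq:deriv} also holds with $\nu$ in place of $\nu_0$. Since $q$ is arbitrary, the two measures have the same Stieltjes transform, and $\nu=\nu_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}\label{sec:proof2}

\paragraph{Case (i).}
By Lemma \ref{lem:real} we need $\chi(i\kappa)=o(\kappa^{-s})$. Dominated convergence gives $\kappa\chi(i\kappa)\to0$, which settles $s\ge1$. If $s<1$ and $g<g_c$, then $\chi(i\kappa)\le\int G<\infty$. If $g>g_c$, use Lemma \ref{lem:ordered}.\qed

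\paragraph{Case (ii).}
We show that \eqref{eq:IR} is asymptotically an equality. In finite volume, the derivative of $\ev{X_0X_t}_{W_r,0,L}$ with respect to $r$ is $W(r)\int\ev{X_0X_t;X_uX_{u+r}}\,\dd u$. By the inequalities of Griffiths and Lebowitz, the covariance lies between $0$ and $G^r(u)G^r(t-u-r)+G^r(u+r)G^r(t-u)$. In view of \eqref{eq:Gr}, we may pass to infinite volume in the integrated identity and take Fourier transforms. For $\widehat G^r(\kappa):=\int G^r(t)\cos(\kappa t)\,\dd t$ and almost every $r\ge1$, this gives
\begin{equation}\label{eq:flow}
\big|\partial_r\widehat G^r(\kappa)-2W(r)\cos(\kappa r)\,\widehat G^r(\kappa)^2\big|\le W(r)Q_r,\qquad Q_r:=\iint|U^r(x,y,0,r)|\,\dd x\,\dd y,
\end{equation}
and $\partial_r\widehat G^r(0)\le2W(r)\widehat G^r(0)^2$. Since $\widehat G^r(0)\to\int G=\infty$, the last inequality integrates to $\widehat G^r(0)\ge1/w_r$. With \eqref{eq:Gr} we obtain
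\begin{equation}\label{eq:initial}
1/w_r-C|\kappa|r^{1+s}\le\widehat G^r(\kappa),\qquad|\widehat G^r(\kappa)|\le Cr^s.
\end{equation}
The same bounds on the covariance show that $Q_r\le Cr^{2s}$, and that the region $\max\{|x|,|y|\}>Kr$ contributes at most $Ce^{-cK}r^{2s}$ to $Q_r$. To the remaining region we apply translation invariance and Lemma \ref{lem:four}. This yields $\int_R^{2R}Q_r\,\dd r=o(R^{1+2s})$.

Fix $k\in\R$ and let $y_R(x):=R^{-s}\widehat G^{xR}(k/R)$. These functions are uniformly bounded and Lipschitz on compact subsets of $(0,\infty)$. By \eqref{eq:flow} and \eqref{eq:initial}, each limit point $y$ as $R\to\infty$ satisfies
\[y'(x)=2c_Wx^{-1-s}\cos(kx)\,y(x)^2,\qquad y(x)\ge\frac{sx^s}{2c_W}-C|k|x^{1+s}.\]
Thus $y$ is positive for small $x$, and hence for all $x$ by uniqueness for the differential equation. For small $x_0$,
\[\frac1{y(x)}\le\frac{2c_W}{sx_0^s}+O(x_0^{1-s})-2c_W\int_{x_0}^x\frac{\cos kt}{t^{1+s}}\,\dd t\le\frac{2c_W}{sx^s}+d|k|^s+O(x_0^{1-s}),\]
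and we let $x_0\to0$. Since $\nu_0(\{0\})=0$ and $G\ge G^{xR}$,
\[\int_\R\frac{\chi(i|k|/R)}{\pi(1+k^2)}\,\dd k=\int_\R e^{-|t|/R}G(t)\,\dd t\ge\int_\R\frac{\widehat G^{xR}(k/R)}{\pi(1+k^2)}\,\dd k.\]
Fatou's lemma, followed by $x\to\infty$, gives
\[\liminf_{\lambda\to0}\int_0^\infty\frac{\lambda^s\chi(i\lambda k)}{1+k^2}\,\dd k\ge\int_0^\infty\frac{(dk^s)^{-1}}{1+k^2}\,\dd k.\]
By \eqref{eq:IR} and $\chi(i\kappa)\le1/\kappa$ we have $\lambda^s\chi(i\lambda k)\le Ck^{-s}$, and by \eqref{eq:normal} these functions form a normal family. Each limit point is at most $(dk^s)^{-1}$, by \eqref{eq:IR} and \eqref{eq:d}. The last display forces equality. Hence $\kappa^s\chi(i\kappa)\to1/d$, and Lemma \ref{lem:real} applies.\qed

\paragraph{Case (iii).}
Put $\Delta:=(1-s)/2<1/2$. We construct states with about $N$ incoming bosons of energy $\lambda$. If the scattering were elastic, the expectation of $\sigma$ in these states would grow like $\sqrt N$, whereas Lemma \ref{lem:sat} allows only $N^\Delta$.

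\emph{Step 1: the wave packet.} Let $q(x):=-x^2(1-ix)^{-6}$ and $\xi_0(t):=i\int_0^\infty q(x)e^{-ixt}\,\dd x$. For $t<0$ we rotate the contour to the positive imaginary axis and find
\begin{equation}\label{eq:xi0}
\xi_0(t)=-\int_0^\infty\frac{\kappa^2}{(1+\kappa)^6}\,e^{-\kappa|t|}\,\dd\kappa\in\R.
\end{equation}
Choose $\zeta\in C_c^\infty((-1,1))$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. For small $\lambda$ let $q_\lambda(x):=q(x)\zeta(\lambda x)(1-\zeta(x/\lambda))$. Let $l\in\mathfrak h_0$ be the radial unit vector with profile $iq_\lambda(\omega/\lambda)/(n_\lambda\sqrt{J(\omega)})$, where $n_\lambda>0$. Then $c\lambda^\Delta\le n_\lambda\le C\lambda^\Delta$ and $\ev{l,\omega l}\le C\lambda$. The function $(q-q_\lambda)1_{(0,\infty)}$ is $O(\lambda^{3/2})$ in $H^1(\R)$, so its Fourier transform is $O(\lambda^{3/2})$ in $L^1$. Therefore
\[\|\xi_l-n_\lambda^{-1}\lambda\,\xi_0(\lambda\,\cdot)\|_{L^1}\le C\lambda.\]
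This has two consequences. First, \eqref{eq:response}, \eqref{eq:xi0} and \eqref{eq:Gr} give
\begin{equation}\label{eq:linear}
\big|\lim_n\ev{\sigma\Psi_n,a_-^*(l)\Psi_n}\big|\ge\frac\lambda{n_\lambda}\int_0^\infty\frac{\kappa^2\chi(i\lambda\kappa)}{(1+\kappa)^6}\,\dd\kappa-C\lambda\ge c\lambda^\Delta.
\end{equation}
Second, by \eqref{eq:cook} the incoming field
\[\Phi:=a_-(l)+a_-^*(l)=a(l)+a^*(l)+2\int_{-\infty}^0\Im\xi_l(t)\,\sigma(t)\,\dd t\]
almost commutes with $\sigma$, namely $\|[\Phi,\sigma]\|\le C\lambda$.

\emph{Step 2: the test state.} By Theorem \ref{thm:formula} we may choose $\Psi_n$ in the spectral subspace $H\le\lambda_0+1/n$. For each $h\in\mathfrak h_0$ we then have $a_-(h)\Psi_n=0$ for large $n$. The vectors
\[\psi_j:=(j!)^{-1/2}a_-^*(l)^j\Psi_n=\mathsf h_j(\Phi)\Psi_n\]
are orthonormal, where $\mathsf h_j$ are the orthonormal Hermite polynomials of the standard Gaussian measure. The expectation of $H-\lambda_0$ in $\psi_j$ is at most $Cj\lambda+1/n$. For $N\ge1$ let $\mathsf u:=(\mathsf h_{N-1}+\mathsf h_N)/\sqrt2$ and $\psi:=\mathsf u(\Phi)\Psi_n$. Then
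\[\mathsf u^2=1+\sqrt N\,\mathsf h_1+\sum_{j=2}^{2N}c_{j,N}\mathsf h_j.\]
We commute $\mathsf u(\Phi)$ through $\sigma$. The norms $\|\Phi^j\Psi_n\|$ are given by Gaussian moments, so
\[\ev{\psi,\sigma\psi}=\ev{\Psi_n,\sigma\Psi_n}+\sqrt N\ev{\sigma\Psi_n,\psi_1}+\sum_{j=2}^{2N}c_{j,N}\ev{\sigma\Psi_n,\psi_j}+O_N(\lambda).\]
Lemma \ref{lem:sat}, applied to $\psi$ and to $\Psi_n$, and \eqref{eq:linear} now give
\begin{equation}\label{eq:balance}
c\sqrt N\lambda^\Delta\le C(N\lambda)^\Delta+C_N\lambda+C_N\max_{2\le j\le2N}\limsup_n|\ev{\sigma\Psi_n,\psi_j}|.
\end{equation}

\emph{Step 3: the inelastic part.} Let $B:=1+(H-\lambda_0)/\lambda$ and let $h\in\mathfrak h_0$ be radial with profile $v$. For $j\ge2$ and large $n$, $\psi_j$ is orthogonal to $a_-^*(h)\Psi_n$, and $\|B^{1/2}\psi_j\|\le C_j$. Hence
\[|\ev{\sigma\Psi_n,\psi_j}|\le C_j\big\|B^{-1/2}\big(\sigma\Psi_n-a_-^*(h)\Psi_n\big)\big\|.\]
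We have $B^{-1}a_-^*(h)\Psi_n-a_-^*((1+\omega/\lambda)^{-1}h)\Psi_n\to0$. By \eqref{eq:response} and $\nu_0(\{0\})=0$, the square of the norm on the right converges to
\[\int_0^\infty\frac{\nu_0'+2\Re(\sqrt J\,v\chi)+|v|^2}{1+\omega/\lambda}\,\dd\omega.\]
Let $v$ approach $-\sqrt J\,\overline\chi$, which lies in $L^2$ by \eqref{eq:optical}. This shows that $\limsup_n|\ev{\sigma\Psi_n,\psi_j}|^2\le C_j^2\,\Gamma(\lambda)$, where
\[\Gamma(\lambda):=\int_0^\infty\frac{1-|S(\omega)|^2}{4\pi^2J(\omega)}\,\frac{\dd\omega}{1+\omega/\lambda}.\]
Since $\Delta<1/2$, we can fix $N$ so large that \eqref{eq:balance} yields $\Gamma(\lambda)\ge c\lambda^{1-s}$ for all small $\lambda$. By \eqref{eq:optical}, the regions $\omega<\delta\lambda$ and $\omega>\lambda/\delta$ contribute at most $C(\delta^{1-s}+\delta^s)\lambda^{1-s}+\lambda$ to $\Gamma(\lambda)$. For a small fixed $\delta$ it follows that $\int_{\delta\lambda}^{\lambda/\delta}(1-|S|^2)\ge c\lambda$ for all small $\lambda$. This proves (iii).\qed

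\appendix
\section{Collection of known results}\label{app:known}

\subsection{Scattering theory}\label{app:scat}

The following facts are standard consequences of \eqref{eq:cook}; see \cite{fgs,dg,bdh-scat}. They need neither a small coupling nor a ground state.

The operators $a_\pm(h)$ and $a_\pm^*(h)$ are bounded relative to $(H-\lambda_0+1)^{1/2}$. For each sign they satisfy the canonical commutation relations as forms, and $e^{-itH}a_\pm(h)e^{itH}=a_\pm(h_t)$. Let $h$ be supported in $\delta\le|k|\le\delta'$. Then $a_\pm(h)$ maps the spectral subspace $H\le E$ into $H\le E-\delta$, and $a_\pm^*(h)$ maps it into $H\le E+\delta'$. On these subspaces $[H,a_\pm^*(h)]=a_\pm^*(\omega h)$. In particular $a_\pm(h)$ vanishes on $H<\lambda_0+\delta$, and so $a_\pm(h)\Psi_n\to0$ for every minimizing sequence.

\subsection{The Ising model}

With $\Psi^0=\binom01\otimes\Omega$, the Feynman--Kac--Nelson formula states that $\ev{\Psi^0,e^{-2L(H-b\sigma)}\Psi^0}=Z_{W,b,L}$, and that insertions of $\sigma$ in the semigroup correspond to factors $X_t$. The spectral measure of $\Psi^0$ reaches the bottom of the spectrum. See \cite{sd,spohn,hhs}.

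The state $\ev\cdot_{V,b,L}$ is the limit as $\la\to0$ of the Ising ferromagnets on $\la\mathbb Z\cap[-L,L]$ with field $\la b$ and couplings
\begin{equation}\label{eq:lattice}
\beta_{uv}=\la^2V(u-v)+\beta^01_{|u-v|=\la},\qquad\tanh\beta^0=e^{-e_1\la}.
\end{equation}
Indeed, $\beta^0$ produces the process $X$ sampled on the lattice, and the other terms are Riemann sums. Therefore the classical theorems \cite[Chapter 4]{gj}, \cite{ffs} carry over. For a finite set $A$ let $X_A:=\prod_{t\in A}X_t$, and let $b\ge0$.

\begin{itemize}
\item \emph{Griffiths.} $\ev{X_A}\ge0$ and $\ev{X_A;X_B}\ge0$. So correlations increase with $V$, $b$ and $L$.
\item \emph{FKG.} Increasing functions of $X$ have non-negative covariance.
\item \emph{GHS.} $\ev{X_t;X_u}$ is non-increasing in $b$, and $\ev{X_t}$ is concave in $b$.
\item \emph{Lebowitz.} For $b=0$ the fourth cumulant is non-positive. Moreover \cite{leb},
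\begin{equation}\label{eq:leb}
\ev{X_A}_{V,b}-\ev{X_A}_{V,0}\ge\big|\ev{X_B}_{V,b}\ev{X_AX_B}_{V,0}-\ev{X_AX_B}_{V,b}\ev{X_B}_{V,0}\big|.
\end{equation}
\item \emph{Lee--Yang.} $Z_{V,b,L}=Z_{V,0,L}\prod_j(1+b^2/\theta_j^2)$ with $\theta_j>0$. Hence $M_V(b)/b$ is the limit of $L^{-1}\sum_j(\theta_j^2+b^2)^{-1}$. It follows that $b/M_V(b)$ is a concave function of $b^2$, and that $M_V$ extends analytically to $\Re b>0$ with $|M_V(b)|\le|b|/\Re b$.
\item \emph{Simon--Lieb} \cite{lieb}; see also \eqref{eq:exit}. For $|t|>\ell$,
\begin{equation}\label{eq:simon}
G_{V,0}(t)\le\int G_{V,0}(t-v)\,\pi_{V,\ell}(\dd v),
\end{equation}
where
\[\pi_{V,\ell}:=\ev{X_0X_\ell}_{V,0,\ell}\,(\delta_\ell+\delta_{-\ell})+1_{|v|>\ell}\Big(\int_{-\ell}^\ell\ev{X_0X_u}_{V,0,\ell}V(u-v)\,\dd u\Big)\dd v.\]
The inequality also holds in finite volume, around any point. Consequently, if $\pi_{V,\ell}$ has mass $\phi<1$, then $\int G_{V,0}\le2\ell/(1-\phi)$.
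\end{itemize}

\section{Proof of Lemma \ref{lem:four}}\label{app:four}

We use the random current and random walk representations of \cite{aiz,abf}. For $s<1/2$ a continuous-time form of Aizenman's tree diagram bound suffices. For $s=1/2$ we follow the strategy of \cite{adc,panis} and show that two clusters which meet do so at many places. Long jumps provide the independence between scales.

Let $\GG$ be the complete graph on $\la\mathbb Z\cap[-L,L]$ with the couplings \eqref{eq:lattice} for $V=W$. Let $\GG^r$ be obtained by deleting the edges longer than $r$. We write $\ev{uv}_\KK$ for the two-point function on a graph $\KK$, and $\tau_{uv}:=\tanh\beta_{uv}$. Subgraphs may also have weakened couplings. For small $\la$,
\[\tfrac12\la^2W(u-v)\le\tau_{uv}\le\la^2W(u-v)+1_{|u-v|=\la}.\]
We let $L\to\infty$ and $\la\to0$ along a fixed sequence. We take $\la$ so small in terms of $L$ that the correlations converge to those of the infinite continuous model, and that $\ev{uv}_{\GG^r}\le2G^r(u-v)$ for all $u,v$ and $1\le r\le\infty$. The words ``eventually'', $\liminf$ and $\limsup$ refer to this sequence, and real points are rounded to the lattice. On each bounded set, eventually $\ev{uv}_\GG\ge c(1+|u-v|)^{s-1}$.

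\subsection{Backbones}

For a subgraph $\KK$ let $Z_\KK(A):=\sum_\eta\prod_{e\in\eta}\tau_e$, where the sum runs over the edge sets $\eta$ whose set of odd vertices is $A$. Then $\ev{X_A}_\KK=Z_\KK(A)/Z_\KK(\emptyset)$. Order the edges by increasing length, breaking ties arbitrarily.

The \emph{backbone} of an edge set with odd vertices $x,y$ is the following path. Start at $x$. At the current vertex, inspect the incident edges which have not yet been inspected, in order, until one in $\eta$ is found, and traverse it. Stop on reaching $y$. If $\bar\gamma$ is the set of edges inspected along a path $\gamma$, its weight is
\begin{equation}\label{eq:rho}
\rho_\KK(\gamma):=\prod_{e\in\gamma}\tau_e\cdot\frac{Z_{\KK\setminus\bar\gamma}(\emptyset)}{Z_\KK(\emptyset)}=\prod_{e\in\gamma}\tau_e\cdot\Big\langle\prod_{uv\in\bar\gamma}(1+\tau_{uv}X_uX_v)\Big\rangle_{\KK\setminus\bar\gamma}^{-1}.
\end{equation}
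We omit the index $\KK$ when it is $\GG$. The definition has three consequences.

\begin{enumerate}[(a)]
\item The backbones from $x$ to $y$ have total weight $\ev{xy}_\KK$. For a concatenation, $\rho_\KK(\gamma\gamma')=\rho_\KK(\gamma)\rho_{\KK\setminus\bar\gamma}(\gamma')$. So, given an initial segment $\gamma$, the rest is a backbone in $\KK\setminus\bar\gamma$.
\item Deleting edges which $\gamma$ does not traverse cannot decrease its weight, by Griffiths' inequality. A single step from $u$ along an available edge $uv$ has weight at least $\tau_{uv}/\prod_{e\ni u}(1+\tau_e)\ge\tau_{uv}/5$.
\item Let $x\in\Sigma$. The backbones from $x$ to $y$ which leave the set $\Sigma$ have total weight at most
\begin{equation}\label{eq:exit}
\sum_{u\in\Sigma,\,v\notin\Sigma}A_\Sigma(x,u)\,\tau_{uv}\,\ev{vy}_\KK,
\end{equation}
where $A_\Sigma(x,u)\le\ev{xu}_\KK$ is the weight of the backbones from $x$ to $u$ inside $\Sigma$. The term $(u,v)$ bounds the paths whose first exit is along $uv$. To see this, cut the path at its first visit to $u$ and remove $uv$ from the remaining edge set.
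\end{enumerate}

We insert \eqref{eq:twosided} and \eqref{eq:Gr} in \eqref{eq:exit}. For $\ell\ge1$, the sum of $\tau_{uv}$ over the edges leaving $[-\ell,\ell]$ is $O(\ell^{1-s})$. In any subgraph of $\GG^r$, $1\le r\le\infty$, the backbones from $x$ to $y$ therefore obey
\begin{align}
\text{weight of those leaving }[-\ell,\ell]&\le C\ell^{s-1}&&\text{if }|x|,|y|\le\ell/2,\label{eq:leave}\\
\text{weight of those meeting }[-\ell,\ell]&\le C\ell^{1-s}|x|^{s-1}|y|^{s-1}e^{-c|y|/r}&&\text{if }|x|,|y|\ge2\ell.\label{eq:meet}
\end{align}
The same bounds hold around any other center.

Let $I_\KK(x,y,x',y')$ be the sum of $\rho_\KK(\gamma)\rho_\KK(\gamma')$ over the backbones $\gamma$ from $x$ to $y$ and $\gamma'$ from $x'$ to $y'$ which share a vertex. Expand the four-point function along the backbone from one of its points to the first other point reached. By (b), it is at least the sum of $\rho_\KK(\gamma)\rho_\KK(\gamma')$ over the three pairings and over disjoint $\gamma,\gamma'$. Hence the fourth cumulant satisfies
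\begin{equation}\label{eq:UI}
|U_\KK|\le\sum_{\text{pairings}}I_\KK.
\end{equation}
Define
\[\mathcal I(R):=\inf_{z\in\R}\ \liminf\ \la^4\sum_{x,y,x',y'\in z+[R,2R]}I_\GG(x,y,x',y').\]
We first show that $\mathcal I(R)=o(R^{2+2s})$, and then pass to the truncated models.

\subsection{The tree diagram bound}

A current is a function $n$ from the edges to $\mathbb N_0$, with weight $\prod_e\beta_e^{n_e}/n_e!$. Its odd edges form an edge set $\eta$ as above, and its sources are the odd vertices of $\eta$. Take independent currents with sources $\{x,y\}$ and $\emptyset$, and let $\mathcal C$ be the cluster of $x$ in the support of their sum. It contains the backbone. Let $\mathcal C'$ be an independent cluster of this kind for $x',y'$, and put $\mathcal N:=\la|\mathcal C\cap\mathcal C'|$.

The switching lemma \cite{aiz} says that $z\in\mathcal C$ has probability $\ev{zx}\ev{zy}/\ev{xy}$. It also says that, given this event, the sum is distributed as the sum of independent currents with sources $\{z,x\}$ and $\{z,y\}$. The indicator of $\mathcal C\cap\mathcal C'\ne\emptyset$ is $\sum_{z\in\mathcal C\cap\mathcal C'}\la/\mathcal N$, so
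\begin{equation}\label{eq:tree}
I_\GG(x,y,x',y')\le\la\sum_z\ev{zx}\ev{zy}\ev{zx'}\ev{zy'}\;\mathbb E_z[1/\mathcal N],
\end{equation}
where $\mathbb P_z$ is the law of four independent currents from $z$ to $x,y,x',y'$.

Call a nearest-neighbor edge \emph{cut} if it is absent from one of the two sums. Given all parities, edges are cut independently, each with probability at most $2\cosh^{-2}\beta^0\le4e_1\la$. If $\mathcal N\le\eps\le1$, there is a cut or the boundary within distance $\eps$ on each side of $z$. For $z$ at distance at least $1$ from the boundary this gives
\begin{equation}\label{eq:ui}
\mathbb P_z(\mathcal N\le\eps)\le C\eps^2,\qquad\text{and hence}\qquad\mathbb E_z[\mathcal N^{-3/2}]\le C.
\end{equation}
At distance $t<1$ it gives $\mathbb E_z[1/\mathcal N]\le C\log(3/(t+\la))$, so these points contribute $O(L^{4s-4})$ to \eqref{eq:tree} and can be ignored. We conclude that
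\[\mathcal I(R)\le C\int_\R\Big(\int_0^RG(t-z)\,\dd t\Big)^4\dd z\le CR^{1+4s}.\]
For $s<1/2$ this is $o(R^{2+2s})$.

\subsection{The case $s=1/2$}

Suppose that $\mathcal I(R)\ge c_0R^{2+2s}$ for an unbounded set of $R$, which we call \emph{good} scales. We shall show that $\mathbb E_z[1/\mathcal N]$ is then small when $x$ and $x'$ are far from $z$. We take $z$ as the origin of coordinates. The constants may now depend on $c_0$, but not on $z$.

Let $\mathcal P$ be the set of backbones with both ends in $[R,2R]$ which stay in the annulus $\eps R<|t|\le R/\eps$. By \eqref{eq:leave} and \eqref{eq:meet}, the pairs outside $\mathcal P\times\mathcal P$ contribute at most $C\eps^{1-s}R^{2+2s}$ to the sum defining $\mathcal I(R)$. So we can fix $\eps<1/4$ such that, for each large good $R$, eventually
\begin{equation}\label{eq:good}
\la^4\sum_{\varpi,\varpi'\in\mathcal P:\ \varpi\cap\varpi'\ne\emptyset}\rho(\varpi)\rho(\varpi')\ge\tfrac12c_0R^{2+2s}.
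\end{equation}
Next fix $K>4/\eps$ so large that the following holds eventually whenever $|x|\ge4KR$: for $v\in[KR,2KR]$, the backbones from $v$ to $x$ which avoid $[-R/\eps,R/\eps]$ have weight at least $c|x|^{s-1}$. This is possible by \eqref{eq:meet}.

Consider the backbone from $0$ to such an $x$. Condition on an initial segment $\gamma\subset[-\eps R/2,\eps R/2]$, with endpoint $u_0$, and let $\KK=\GG\setminus\bar\gamma$. Let $A(u)$ be the weight in $\KK$ of the backbones from $u_0$ to $u$ inside $[-\eps R,\eps R]$, and put $Y:=\la\sum_uA(u)$. For $|u|\le\ell\le\eps R$,
\[\sum_{|v|>\ell}\tau_{uv}\ev{vx}\le C|x|^{s-1}\big(\la(1+\ell-|u|)^{-s}+1_{\ell-|u|<\la}\big).\]
We apply \eqref{eq:exit} with $\Sigma=[-\ell,\ell]$ and average over $\ell\in[\eps R/2,\eps R]$. This bounds the total weight of all continuations:
\begin{equation}\label{eq:total}
\ev{u_0x}_\KK\le CYR^{-s}|x|^{s-1}.
\end{equation}

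Given $\varpi\in\mathcal P$, consider the continuations of the following form. They follow a path counted in some $A(u)$, jump to the beginning of $\varpi$, follow $\varpi$, jump to some $v\in[KR,2KR]$, and go to $x$ outside $[-R/\eps,R/\eps]$. Each of the two jumps is longer than all earlier steps, so its edge has not been inspected. The edges of $\varpi$ and of the last piece touch no vertex from which the earlier pieces depart, so they are available too. By (a) and (b), these continuations have weight at least
\[c\,\frac Y\la\cdot\la^2R^{-1-s}\cdot\rho(\varpi)\cdot\la R^{-s}\cdot|x|^{s-1}.\]
By \eqref{eq:total}, their conditional probability is at least $c\la^2R^{-1-s}\rho(\varpi)$. For different $\varpi$ the events are disjoint, because $\varpi$ is the piece between the first exits from $[-\eps R,\eps R]$ and from $[-R/\eps,R/\eps]$.

Now take the two independent backbones from $0$ to $x$ and to $x'$, where $|x|,|x'|\ge4KR$. By \eqref{eq:good}, given any initial segments in $[-\eps R/2,\eps R/2]$, they meet in the annulus before leaving $[-R/\eps,R/\eps]$ with probability at least $c_1>0$. The constant $c_1$ does not depend on $R$.

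Choose large good scales $R_1\ll\dots\ll R_n$ and let $|x|,|x'|\ge D_0:=4KR_n$. By (c), a backbone lands outside $[-\eps R_{k+1}/2,\eps R_{k+1}/2]$ at its first exit from $[-R_k/\eps,R_k/\eps]$ with probability at most $C(R_k/R_{k+1})^s$. The sum of these probabilities can be made arbitrarily small. Up to that error, the number of annuli in which the backbones meet dominates a binomial variable with parameters $n$ and $c_1$.

The backbones depend only on the parities. Given the parities, choose one meeting point in each such annulus. The unit intervals to the right of these points are free of cuts independently, each with probability at least $c$, and an interval without cuts lies in $\mathcal C\cap\mathcal C'$. Taking $n$ large, we see that $\mathcal N$ is eventually as large as we wish, with probability as close to $1$ as we wish. Together with \eqref{eq:ui} this proves the following. For each $\delta>0$ there is $D_0$ such that
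\[\limsup\mathbb E_z[1/\mathcal N]\le\delta\qquad\text{whenever }|x-z|,|x'-z|\ge D_0.\]
Inserting this in \eqref{eq:tree} and using dominated convergence, we find $\mathcal I(R)\le C\delta R^{1+4s}+CD_0^sR^{1+3s}$. Since $1+4s=2+2s$ and $\delta$ is arbitrary, this contradicts the existence of arbitrarily large good scales. Hence $\mathcal I(R)=o(R^{2+2s})$ for $s=1/2$ as well.

\subsection{The truncated models}

Let $s\le1/2$, $r\ge\delta R$ and $\ell=R/\eps$ with $\eps<1/4$. Let $\gamma\subset[-\ell,\ell]$ be a backbone in $\GG^r$. We switch on the edges longer than $r$ one at a time, in increasing order. None of them belongs to $\bar\gamma$. While an edge $uv$ of length $t$ is switched on, the graph $\KK$ is a subgraph of $\GG^t$, and \eqref{eq:rho} gives
\[-\frac{\partial}{\partial\beta_{uv}}\log\rho_\KK(\gamma)=\ev{uv}_\KK-\ev{uv}_{\KK\setminus\bar\gamma}.\]
This is at most $Ct^{s-1}$. By (b), it is also at most the weight of the backbones between $u$ and $v$ which meet $[-\ell,\ell]$. We use the first bound if $uv$ has an endpoint in $[-2\ell,2\ell]$, and \eqref{eq:meet} with $|v|\ge|u|$ otherwise. Summing over the edges,
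\[\log\frac{\rho_{\GG^r}(\gamma)}{\rho_\GG(\gamma)}\le C\int_r^\infty t^{-1-s}\Big(\ell t^{s-1}+\ell^{1-s}\int_\ell^\infty u^{2s-2}e^{-cu/t}\,\dd u\Big)\dd t\le C_{\eps,\delta},\]
since the inner integral is at most $C\ell^{2s-1}\log(2+t/\ell)$.

We use this in \eqref{eq:UI} for the paths inside $[-\ell,\ell]$, and \eqref{eq:leave} for the others. For four points in $[R,2R]$, uniformly in $r\ge\delta R$, we obtain
\[|U_{\GG^r}|\le\sum_{\text{pairings}}\Big(C'_{\eps,\delta}\,I_\GG(x,y,x',y')+C\ell^{s-1}\big(\ev{xy}+\ev{x'y'}\big)\Big).\]
The same holds around every center, and $U^r$ is translation invariant. By Fatou's lemma,
\[\int_{[0,R]^4}\sup_{r\ge\delta R}|U^r|\le3C'_{\eps,\delta}\,\mathcal I(R)+C\eps^{1-s}R^{2+2s}.\]
Dividing by $R^{2+2s}$ and letting first $R\to\infty$ and then $\eps\to0$ proves Lemma \ref{lem:four}.\qed

\end{document}
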